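\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Coverage Accuracy of Bias-Corrected Density Inference under Strong Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kernel density confidence intervals are often applied to time series with standard errors designed for random samples, because serial dependence has no first-order effect. We determine its higher-order effect. The coverage error expansions of Calonico, Cattaneo and Farrell (2018) for undersmoothing, bias correction, and robust bias correction are extended from independent data to stationary sequences with locally bounded joint densities and strong mixing coefficients of order $l^{-\beta}$, for any $\beta>1$. No Markov structure or conditional Cram\'er condition is needed. Dependence adds a single term. With the usual standard errors this term is typically of the order of the bandwidth, and it limits accuracy to $n^{-1/2}$ however smooth the density is. A flat-top lag window removes it. When the bias has order $h^s$, the expansion for independent data and its optimal rate $n^{-s/(s+1)}$ are recovered if $\beta>s$. For the class of lag windows we study, and for standard kernels at the 95\% level, this condition is also necessary, and the best coverage error exponent is $\min\{s,\beta\}/(1+\min\{s,\beta\})$.
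\end{abstract}

\section{Introduction}

A confidence interval for a density at a point must deal with both the bias and the variability of the kernel estimator, and first-order theory cannot rank the ways of doing so. Hall (1991, 1992a) used Edgeworth expansions for this purpose. Calonico, Cattaneo and Farrell (2018), CCF hereafter, showed by the same means that explicit bias correction is at least as accurate as undersmoothing, once the standard error accounts for the bias estimate. Their Theorem 1 gives a coverage error of order $(nh)^{-1}+\eta^2+|\eta|(nh)^{-1/2}$, where $h$ is the bandwidth and $\eta$ is the scaled bias. If the bias has order $h^s$, the best bandwidth yields the rate $n^{-s/(s+1)}$.

That theorem assumes independent observations. For time series, the estimator has the same Normal limit as under independence (Robinson, 1983), a phenomenon Hart (1996) calls whitening by windowing, so the same intervals remain valid to first order. Their accuracy is a separate question, and so is the comparison between the methods.

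This paper removes the independence assumption. We prove that all three expansions of CCF hold for strongly mixing sequences with the same polynomials, plus one term that measures how far the standard error misses the true variance. The mixing coefficients may decay at any summable polynomial rate $l^{-\beta}$. For undersmoothing and the recommended form of robust bias correction, the additional remainder is $O(h^{\beta'})$ for every $\beta'<\beta$.

There are three consequences. First, the intervals of CCF generally have coverage error of order $h$ under dependence. With their recommended choices this is $n^{-1/5}$, against $n^{-4/5}$ for a random sample. Second, adding a few weighted autocovariances to the standard error restores the expansion for independent data, constants included, whenever $\beta>s$. Third, this threshold is exact for the intervals considered. Below it, the mixing exponent takes the place of the smoothness in the optimal rate.

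Later refinements of the theory of Hall and CCF include uniformly valid expansions for local polynomials (Calonico, Cattaneo and Farrell, 2022) and expansions with estimated bandwidths (Hall and Kang, 2001; Imai and Nishiyama, 2022). All assume random sampling. Under dependence, the second-order term in the \emph{variance} of the estimator is known (Castellana and Leadbetter, 1986; Hall, Lahiri and Truong, 1995), and Kim, Sun and Yang (2017) recommend autocorrelation robust standard errors for kernel estimators. Flat-top windows are due to Politis and Romano (1995). To our knowledge, a valid coverage expansion to order $(nh)^{-1}$ has not been available in this setting.

The general Edgeworth theory for dependent data (G\"otze and Hipp, 1983; Lahiri, 2010) supplements mixing with an approximate Markov property and a conditional Cram\'er condition. We avoid both by using the fact that few observations fall near the evaluation point. The data are cut into blocks that are long enough to be nearly one-dependent, yet short enough to be empty of such observations most of the time. We then factorize the characteristic function, following ideas of Tikhomirov (1980) and Heinrich (1982). Because the blocks are mostly empty, the factorization stays valid at high frequencies, and its error does not grow with the number of blocks.

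Section \ref{sec:density} states the results and Section \ref{sec:conclusion} concludes. All proofs are in the supplement that follows the references.

\section{Density Estimation and Inference}\label{sec:density}

We observe $X_1,\dots,X_n$ from a sequence satisfying the following condition. The target is the marginal density at a fixed point $x$, and we write $f$ for $f(x)$ when no confusion can arise.

\begin{assumption}[Data-generating process]\label{a:dgp}
The sequence $\{X_i\}_{i\in\mathbb Z}$ is strictly stationary. Its marginal density $f$ is continuous and positive on a neighborhood $\mathcal U$ of $x$.
\begin{enumerate}
\item[(a)] For some $\beta>1$,
\[\mathsf a(l):=\sup\big\{|\P[A\cap B]-\P[A]\P[B]|:A\in\sigma(X_i,i\le0),\ B\in\sigma(X_i,i\ge l)\big\}=O(l^{-\beta}).\]
\item[(b)] For each $r$ there is $C_r<\infty$ such that, for all distinct $i_1,\dots,i_r$, the vector $(X_{i_1},\dots,X_{i_r})$ has a density on $\mathcal U^r$ bounded by $C_r$.
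\end{enumerate}
\end{assumption}

Part (b) holds whenever the conditional density of $X_1$ given the past is bounded by a constant. This covers location-scale time series models with a bounded innovation density and volatility bounded away from zero. Smoothness of $f$ matters only through the bias, which depends on the marginal law alone and is therefore the same as in CCF.

Let $K$ be a kernel of order $k$, and let $L$ be the kernel used to estimate $f^{(k)}$ with bandwidth $b$. With $\rho=h/b$ and $\mu_{K,k}=\int u^kK(u)du/k!$, the bias-corrected estimator is a kernel estimator based on
\[M_\rho(u)=K(u)-\rho^{1+k}L^{(k)}(\rho u)\mu_{K,k}.\]
Each procedure is described by a kernel $M$ for the center of the interval and a kernel $G$ for its standard error:
\begin{center}
\begin{tabular}{lll}
undersmoothing (US): & $(M,G)=(K,K)$, & \\
traditional bias correction (BC): & $(M,G)=(M_\rho,K)$, & with $\rho\to0$,\\
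robust bias correction (RBC): & $(M,G)=(M_\rho,M_\rho)$, & with $\rho\to\bar\rho<\infty$.
\end{tabular}
\end{center}
Write $M_i=M((x-X_i)/h)$, define $G_i$ likewise, and let $\bar G=\sum_iG_i/n$. Take an integer $m\ge0$ and weights $w_l=w_{-l}\in[-1,1]$, with $w_0=1$ and $w_l=0$ for $|l|>m$. Set
\[\hat f=\frac1{nh}\sum_{i=1}^nM_i,\qquad
\hat\sigma^2=\frac1{nh}\sum_{i,i'=1}^nw_{i-i'}\big(G_iG_{i'}-\bar G^2\big),\qquad
I=\Big[\hat f\pm z\frac{\hat\sigma}{\sqrt{nh}}\Big],\]
where $z=\Phi^{-1}(1-\alpha/2)$. Any convention may be used when $\hat\sigma^2\le0$. For $m=0$ these are exactly the three intervals of CCF.

\subsection{Generic Higher Order Expansions of Coverage Error}

\begin{assumption}[Kernels]\label{a:kernel}
The kernels $K$ and $L$ are bounded and even, are supported on $[-1,1]$, and integrate to one, and $L$ is $k$ times continuously differentiable. There is $c>0$ such that, for all large $n$, all $|a|\le c$, and all $t\in\mathbb R^2$,
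\begin{equation}\label{e:cramer}
\E\big[1-\cos\{t_1M_1+t_2(G_1^2-aG_1)\}\big]\ge c\,h\min\{|t|^2,1\},
\end{equation}
and the same holds with $G_1$ in place of $M_1$.
\end{assumption}

Condition \eqref{e:cramer} involves only the marginal law. For $G=M$ it follows from the Cram\'er condition of Hall (1991) and CCF, namely $\sup_{|t|\ge1}|\E e^{\ii(t_1M_1+t_2M_1^2)}|\le1-ch$, together with $1-\cos(ju)\le j^2(1-\cos u)$ for integers $j$. It holds for all three procedures if, on some interval, $M$ and $G$ converge in $C^1$ to a function whose derivative does not vanish. Indeed, the derivative of the phase then has exact order $|t|$ on a subinterval of fixed length, and a change of variables gives \eqref{e:cramer}.

Let $\bar h=h$ for US and $\bar h=\max\{h,b\}$ otherwise. We call the bandwidths and lag window \emph{admissible} if
\begin{equation}\label{e:adm}
nh\to\infty\qquad\text{and}\qquad(m+1)\bar h=O\big((nh)^{-\epsilon}\big)\quad\text{for some }\epsilon>0.
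\end{equation}
The scaled bias is $\eta=\sqrt{nh}(\E\hat f-f)$. The variance mismatch is
\[\lambda=\frac{\sigma^2}{\tilde\sigma^2}-1,\qquad\text{where}\quad
\sigma^2=nh\V[\hat f],\qquad\tilde\sigma^2=\frac1{nh}\sum_{i,i'=1}^nw_{i-i'}\Cov(G_i,G_{i'}).\]
With $\vartheta_j=\int G(u)^jdu$, define
\[q_1=\frac{\vartheta_4}{6\vartheta_2^2}(z^3-3z)-\frac{\vartheta_3^2}{9\vartheta_2^3}(z^5+2z^3-3z),\qquad
q_2=-\frac z{\vartheta_2},\qquad q_3=\frac{2\vartheta_3}{3\vartheta_2^2}z^3,\]
and, with $\phi$ the standard Normal density,
\[\mathcal E=\Big\{\frac{q_1}{nh}+\eta^2q_2+\frac\eta{\sqrt{nh}}q_3\Big\}\frac{\phi(z)}f.\]

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:dgp} and \ref{a:kernel} and condition \eqref{e:adm} hold, and let $\eta\to0$. Fix $\beta'\in(1,\beta)$ and suppose that $\Delta:=\bar h^{\beta'+1}/h\to0$. Then, for each of US, BC, and RBC, $\lambda\to0$ and
\[\P[f\in I]=1-\alpha+\mathcal E-\lambda z\phi(z)+o\Big(\frac1{nh}+\eta^2+|\lambda|\Big)+O(\Delta).\]
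For independent data, $\Delta$ may be replaced by zero.
\end{theorem}

For US, and for RBC with $\bar\rho>0$, we have $\Delta\asymp h^{\beta'}$, so $\Delta\to0$ automatically. For independent data and $m=0$, the result reduces to Theorem 1 of CCF for all bandwidths satisfying \eqref{e:adm}. In that case $\lambda=0$ for US and RBC, while for BC it is the variance ratio that CCF expand in powers of $\rho$.

One coefficient differs. In the December 2017 version of CCF, the last polynomial in $q_1$ simplifies to $z^5-4z^3+15z$. The calculation in Section \ref{s:terms} gives $z^5+2z^3-3z$, in agreement with the classical expansion for Student's statistic (Hall, 1992b, Section 2.6). This affects the constant in the optimal bandwidth, though not its rate.

\subsection{Coverage Error and the Role of Dependence}

From now on we consider US, or RBC with $\bar\rho\in(0,\infty)$, so that $G=M$ and $\bar h\asymp h$. As a quadratic form in $((nh)^{-1/2},\eta)$, the term $\mathcal E$ is negative definite exactly when
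\begin{equation}\label{e:def}
3\vartheta_2\vartheta_4(z^2-3)<2\vartheta_3^2(2z^2-3).
\end{equation}
For RBC we understand \eqref{e:def} as a condition on $M_{\bar\rho}$. At the 95\% level it requires $\vartheta_2\vartheta_4/\vartheta_3^2$ to be less than about $3.7$. This ratio is below $1.5$ for the Epanechnikov kernel. It is also below $1.5$ for $(15/32)(3-10u^2+7u^4)$, which is $M_1$ for the MSE-optimal kernels recommended by CCF.

We begin with the standard errors designed for random samples. Let $f_l$ be the density of $(X_0,X_l)$.

\begin{corollary}\label{c:naive}
Let the conditions of Theorem \ref{t:main} hold with $m=0$. Suppose that each $f_l$ is continuous at $(x,x)$ and that $\sum_{l\ge1}\sup_{u,v\in\mathcal U}|f_l(u,v)-f(u)f(v)|<\infty$. Put $\Lambda=2\sum_{l\ge1}\{f_l(x,x)-f(x)^2\}$. Then
\[\P[f\in I]=1-\alpha+\mathcal E-h\,\frac{\Lambda z\phi(z)}{f\vartheta_2}+o\Big(\frac1{nh}+\eta^2+h\Big).\]
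If $\Lambda>0$ and \eqref{e:def} holds, the interval undercovers by an amount of exact order $(nh)^{-1}+\eta^2+h$, which is never smaller than $n^{-1/2}$.
\end{corollary}

For example, a standardized Gaussian autoregression with coefficient $\varrho\in(0,1)$ has
\[f_l(x,x)/f(x)^2=(1-\varrho^{2l})^{-1/2}\exp\{x^2\varrho^l/(1+\varrho^l)\}>1,\]
so $\Lambda>0$ at every point. For second-order kernels CCF recommend RBC with $h\asymp n^{-1/5}$, and the error is then of order $n^{-1/5}$. The best rate, $n^{-1/2}$, is already attained by undersmoothing with $h\asymp n^{-1/2}$. The rate advantage of bias correction is therefore lost.

It can be regained. Call the window \emph{flat-top} if $w_l=w(l/m)$ for a fixed even Lipschitz function $w$ that equals one on $[-1/2,1/2]$ and vanishes outside $[-1,1]$.

\begin{corollary}\label{c:flat}
Let the conditions of Theorem \ref{t:main} hold with a flat-top window and $m\to\infty$. Then $\lambda=O(m^{-\beta'-1}/h)$ for every $\beta'\in(1,\beta)$. If moreover $m\ge n^{c+1/(\beta+1)}$ for some $c>0$, then
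\[\P[f\in I]=1-\alpha+\mathcal E+o\Big(\frac1{nh}+\eta^2\Big).\]
\end{corollary}

The last display is the expansion for a random sample, and no feature of the dependence appears in it. The comparison of undersmoothing and robust bias correction in CCF thus carries over unchanged.

\subsection{Optimal Bandwidth and Lag Choice}

Suppose that the bias has exact order $h^s$, so that $|\eta|\asymp\sqrt{nh}\,h^s$. With enough smoothness and a nonzero leading constant, $s=k$ for US and $s=k+2$ for RBC. Let $s_*=\min\{s,\beta\}$.

\begin{corollary}\label{c:rate}
Let Assumption \ref{a:kernel} hold and let the bias have exact order $h^s$.
\begin{enumerate}
\item[(a)] Let Assumption \ref{a:dgp} hold, and use a flat-top window and $h\asymp n^{-1/(s_*+1)}$. If $\beta>s$ and $m\asymp n^\theta$ with $1/(\beta+1)<\theta<1/(s+1)$, the coverage error is $O(n^{-s/(s+1)})$. If $\beta\le s$, then for every $c>0$ there is an admissible $m$ for which it is $O(n^{c-\beta/(\beta+1)})$.
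\item[(b)] Let \eqref{e:def} hold. For every $\beta>1$ and every marginal density allowed by Assumption \ref{a:dgp}, there is a process with that marginal which satisfies the assumption and has the following property. For all admissible bandwidths and lag windows with $\eta\to0$, there is $c>0$ such that, for large $n$,
\[1-\alpha-\P[f\in I]\ge c\Big\{\frac1{nh}+\eta^2+h(m+1)^{1-\beta}\Big\}.\]
The right side is at least of order $n^{-s_*/(s_*+1)}$. If $\beta\le s$, it is of strictly larger order than $n^{-s/(s+1)}$.
\end{enumerate}
\end{corollary}

Hence, among admissible intervals and under \eqref{e:def}, the rate for random samples can be guaranteed if and only if $\beta>s$, and the optimal exponent is $s_*/(s_*+1)$ for every $\beta>1$. In the leading case $k=2$, RBC with $h\asymp n^{-1/5}$ attains the rate $n^{-4/5}$ as soon as $\beta>4$. If the mixing coefficients decay geometrically, any $m\asymp n^\theta$ with $0<\theta<1/5$ will do.

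\section{Conclusion}\label{sec:conclusion}

The higher-order theory of kernel density intervals does not require independence. Under strong mixing, dependence enters the expansion only through the variance that the standard error omits. This omission is the dominant source of coverage error at the usual bandwidths, and a flat-top window removes it under an exact condition on the mixing rate.

Our lower bound concerns intervals with Normal critical values and lag windows satisfying \eqref{e:adm}. It does not exclude better rates for $\beta\le s$ from longer windows with other critical values, or from different constructions. We also do not claim that the remainder $\Delta$ is sharp when $\rho\to0$, and we have not treated local polynomial regression.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Calonico, S., Cattaneo, M. D., and Farrell, M. H. (2018). On the effect of bias estimation on coverage accuracy in nonparametric inference. \emph{J. Amer. Statist. Assoc.} 113, 767--779. arXiv:1508.02973.

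Calonico, S., Cattaneo, M. D., and Farrell, M. H. (2022). Coverage error optimal confidence intervals for local polynomial regression. \emph{Bernoulli} 28, 2998--3022.

Castellana, J. V., and Leadbetter, M. R. (1986). On smoothed probability density estimation for stationary processes. \emph{Stochastic Process. Appl.} 21, 179--193.

Davydov, Y. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory Probab. Appl.} 13, 691--696.

G\"otze, F., and Hipp, C. (1983). Asymptotic expansions for sums of weakly dependent random vectors. \emph{Z. Wahrsch. Verw. Gebiete} 64, 211--239.

Hall, P. (1991). Edgeworth expansions for nonparametric density estimators, with applications. \emph{Statistics} 22, 215--232.

Hall, P. (1992a). Effect of bias estimation on coverage accuracy of bootstrap confidence intervals for a probability density. \emph{Ann. Statist.} 20, 675--694.

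Hall, P. (1992b). \emph{The Bootstrap and Edgeworth Expansion}. Springer.

Hall, P., and Kang, K.-H. (2001). Bootstrapping nonparametric density estimators with empirically chosen bandwidths. \emph{Ann. Statist.} 29, 1443--1468.

Hall, P., Lahiri, S. N., and Truong, Y. K. (1995). On bandwidth choice for density estimation with dependent data. \emph{Ann. Statist.} 23, 2241--2263.

Hart, J. D. (1996). Some automated methods of smoothing time-dependent data. \emph{J. Nonparametr. Stat.} 6, 115--142.

Heinrich, L. (1982). A method for the derivation of limit theorems for sums of $m$-dependent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 60, 501--515.

Imai, S., and Nishiyama, Y. (2022). Higher-order asymptotic properties of kernel density estimator with global plug-in and its accompanying pilot bandwidth. arXiv:2210.01411.

Kim, M. S., Sun, Y., and Yang, J. (2017). A fixed-bandwidth view of the pre-asymptotic inference for kernel smoothing with time series data. \emph{J. Econometrics} 197, 298--322.

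Lahiri, S. N. (2010). Edgeworth expansions for studentized statistics under weak dependence. \emph{Ann. Statist.} 38, 388--434.

Politis, D. N., and Romano, J. P. (1995). Bias-corrected nonparametric spectral estimation. \emph{J. Time Series Anal.} 16, 67--103.

Robinson, P. M. (1983). Nonparametric estimators for time series. \emph{J. Time Series Anal.} 4, 185--207.

Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25, 790--809.

Vaaler, J. D. (1985). Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.} 12, 183--216.

\endgroup

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\begin{center}{\Large\bf Supplement}\end{center}

\section{Notation}

Let $N=nh$. The constants $c,C>0$ do not depend on $n$ or $t$, and all statements are for large $n$. For complex variables, $\Cov(U,V)=\E UV-\E U\,\E V$. We use two standard inequalities.

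The first is due to Davydov (1968). If $U$ and $V$ are functions of observations separated by a lag of at least $l$, and $q>2$, then
\begin{equation}\label{e:dav}
|\Cov(U,V)|\le C\,\mathsf a(l)^{1-2/q}\|U\|_q\|V\|_q.
\end{equation}

The second is a smoothing inequality. For each bounded interval $\mathcal I$ and $T>0$, Selberg's functions $F_-\le1_{\mathcal I}\le F_+$ have Fourier transforms supported in $[-T,T]$ and satisfy $\int(F_+-F_-)=4\pi/T$ (Vaaler, 1985). If $T\ge1$ and $|\mathcal I|\ge1$, these transforms are bounded by $C\min\{|\mathcal I|,1/|t|\}$. Hence, for a finite positive measure $\Gamma$ and a finite signed measure $\Gamma_0$ with density bounded by $C_0$,
\begin{equation}\label{e:smooth}
|\Gamma(\mathcal I)-\Gamma_0(\mathcal I)|\le C\Big\{\frac{C_0}T+\log(2T|\mathcal I|)\sup_{|t|\le T}|\hat\Gamma(t)-\hat\Gamma_0(t)|\Big\}.
\end{equation}

\paragraph{Blocks.} Fix $\beta_1\in(\beta',\beta)$, and define $q>2$ by $\beta(1-2/q)=\beta_1$. Fix $\nu>0$ with $\nu<\min\{\epsilon,1\}/10$ and $\nu(\beta_1+5)\le\epsilon(\beta_1-\beta')$. Put
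\[\ell=\lfloor N^{-\nu}/\bar h\rfloor,\qquad p=\ell\bar h\asymp N^{-\nu},\qquad\mu=\ell h\le p,\qquad\Delta_*=N^{-3/2}+\ell^{-\beta_1}/\mu.\]
By \eqref{e:adm}, we have $\ell\to\infty$, $\ell\ge2m$, $\ell=o(n)$, and
\begin{equation}\label{e:Dstar}
N^{4\nu}\Delta_*=o(1/N)+O(\Delta).
\end{equation}
For independent data the covariances bounded by \eqref{e:dav} vanish, and the term $\ell^{-\beta_1}/\mu$ may be deleted throughout.

Divide $\{1,\dots,n\}$ into consecutive blocks $\B_1,\dots,\B_J$ with lengths in $[\ell,2\ell]$, so that $J\asymp N/\mu$. Call $i$ a \emph{visit} if $|X_i-x|\le\bar h$, and let $V_j$ be the number of visits in $\B_j$.

\paragraph{The statistic.} Let $S=\sum_iG_i$, $\varkappa=n^{-2}\sum_{i,i'}w_{i-i'}$, and $a=2\varkappa\E S$. Then $\varkappa=O(N^{-1-\epsilon})$ and $a=O(N^{-\epsilon})$. Define
\[\psi_i=(M_i,\,G_i^2-aG_i),\qquad\pi_j=2\sum_{i\in\B_j}\sum_{1\le i'<i}w_{i-i'}G_iG_{i'},\qquad\xi_j=\sum_{i\in\B_j}\psi_i+(0,\pi_j).\]
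The vector $\xi_j$ depends only on $\B_j$ and the $m$ preceding observations, and it vanishes when $V_j=0$. Let $\Xi=\sum_j\xi_j$ and $U=(\Xi-\E\Xi)/\sqrt N$. Completing the square in $S$ gives
\begin{equation}\label{e:stat}
\sqrt N(\hat f-f)=U_1+\eta,\qquad\hat\sigma^2=\tilde\sigma^2+\frac{U_2}{\sqrt N}-\varkappa\frac{(S-\E S)^2}N.
\end{equation}

For $t\in\mathbb R^2$ put
\[\tau=\min\{|t|,1\},\qquad D_j=e^{\ii t'\xi_j}-1,\qquad d_i=|e^{\ii t'\psi_i}-1|,\qquad\delta=\ell\,\E d_1^2,\]
with $D_j=0$ for $j\le0$. We work on $\mathcal T=\{t:|t_2|\le N^{\epsilon/4}\}$, where $t_1$ is unrestricted.

\section{Lemmas}

\begin{lemma}\label{l:mom}
Fix $r$ and integers $v_1,\dots,v_r\ge1$. Let $j_1,\dots,j_r\in\{1,\dots,J\}$ be distinct, let $1\le j\le J$, and let $t\in\mathcal T$.
\begin{enumerate}
\item[(a)] $\E\prod_u|\xi_{j_u}|^{v_u}\le C\mu^r$, and $\|D_j\|_q\le C\tau$.
\item[(b)] $c\mu\tau^2\le\delta\le Cp$, \ $\delta/2\le\E|D_j|^2\le C\delta$, and $(\E|D_j|)^2\le Cp\delta$.
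\item[(c)] If $r\ge2$, then $\E\prod_u|D_{j_u}|\le Cp^{r-1}\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is bounded below near $x$, Assumption \ref{a:dgp}(b) implies
\begin{equation}\label{e:prod}
\E\prod_u\varphi_u(X_{i_u})\le C\prod_u\E\varphi_u(X_1)
\end{equation}
for any fixed number of distinct indices and nonnegative functions $\varphi_u$ supported in $[x-\bar h,x+\bar h]$. The kernels $M$ and $G$ are bounded in both $L^\infty$ and $L^1$, so $\E(|M_1|+|G_1|)\le Ch$. To bound a moment, we expand it into monomials, merge repeated indices, and apply \eqref{e:prod}. When summed over a block, a distinct index contributes $O(\mu)$ if it carries a kernel factor, $O(p)$ if it carries a visit indicator, and $O(\delta)$ if it carries $d_i^2$.

Every monomial of $\xi_j$ has an index in $\B_j$ and none outside $\B_{j-1}\cup\B_j$. This gives the first part of (a). The second follows from $|D_j|\le\min\{2,|t||\xi_j|\}$.

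The bounds on $\delta$ follow from \eqref{e:cramer} and the fact that $d_i=0$ unless $i$ is a visit. If $i\in\B_j$ is the only visit in $\B_{j-1}\cup\B_j$, then $|D_j|=d_i$. Therefore $\E|D_j|^2\ge(1-Cp)|\B_j|\E d_1^2\ge\delta/2$.

For the upper bounds, we use $|D_j|^2\le2V_j\sum_{i\in\B_j}d_i^2+2t_2^2\pi_j^2$. Multiply by the counts $V_{j'}$ of $r-1$ other blocks, where $r\ge1$, and take expectations. The first term contributes at most $Cp^{r-1}\delta$. In the second, the first pair of indices contributes $O(\mu\,mh)$, and every other block except $\B_{j-1}$ supplies a new index. The second term thus contributes at most $Ct_2^2\mu\,mh\,p^{r-2}$. On $\mathcal T$ we have $t_2^2mh\le C\tau^2N^{-\epsilon/2}\le Cp\tau^2$. Hence
\[\E\Big[|D_j|^2\prod_{j'}V_{j'}\Big]\le Cp^{r-1}\delta.\]
The case $r=1$ gives $\E|D_j|^2\le C\delta$, and then $(\E|D_j|)^2\le\P[V_j\ge1]\,\E|D_j|^2\le Cp\delta$. For (c), use $|D_{j_1}D_{j_2}|\le|D_{j_1}|^2+|D_{j_2}|^2$ and bound the other factors by 2. The product vanishes unless each of the $r$ blocks contains a visit, so the last display applies.
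\end{proof}

Fix $R=\lceil3/(2\nu)\rceil$, so that $p^R\le CN^{-3/2}$. Let $c_{j,r}=\E[D_jD_{j-1}\cdots D_{j-r+1}]$. Set $g_j=1$ for $j\le0$, and define recursively
\begin{equation}\label{e:g}
g_j=1+\sum_{r=1}^R\frac{c_{j,r}}{g_{j-1}\cdots g_{j-r}},\qquad 1\le j\le J.
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{l:fac}
For $t\in\mathcal T$, the $g_j$ are well defined, $|g_j-1|\le Cp$, and
\[\Big|\prod_{j=1}^Jg_j\Big|\le e^{-cN\tau^2},\qquad\Big|\E e^{\ii t'\Xi}-\prod_{j=1}^Jg_j\Big|\le C\Delta_*.\]
\end{lemma}

\begin{proof}
We may assume $t\ne0$. Lemma \ref{l:mom} gives $|c_{j,1}|\le C\sqrt{p\delta}$, and $|c_{j,r}|\le Cp\delta$ for $r\ge2$. If all earlier $g_{j'}$ are within $1/2$ of one, then \eqref{e:g} gives $|g_j-1|\le C\sqrt{p\delta}\le Cp\le1/2$. By induction this holds for all $j$. Substituting back into \eqref{e:g} yields $g_j=1+\E D_j+O(p\delta)$. Since $2\,\mathrm{Re}\,D_j=-|D_j|^2$, we obtain $|g_j|^2=1-\E|D_j|^2+O(p\delta)$, and so
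\begin{equation}\label{e:contract}
|g_j|\le1-c\delta.
\end{equation}
The first inequality follows because $J\delta\ge cN\tau^2$.

Let $\Pi_j=\prod_{j'\le j}(1+D_{j'})$, which has modulus one, and let $F_j=\E\Pi_j$. Iterating $\Pi_j=\Pi_{j-1}+D_j\Pi_{j-1}$ gives
\[\Pi_j=\Pi_{j-1}+\sum_{r=1}^RD_j\cdots D_{j-r+1}\Pi_{j-r-1}+D_j\cdots D_{j-R}\Pi_{j-R-1}.\]
Taking expectations,
\begin{equation}\label{e:rec}
F_j=F_{j-1}+\sum_{r=1}^Rc_{j,r}F_{j-r-1}+\zeta_j,
\end{equation}
where, by Lemma \ref{l:mom}(c),
\[|\zeta_j|\le\sum_{r=1}^R\big|\Cov(D_j\cdots D_{j-r+1},\Pi_{j-r-1})\big|+Cp^R\delta.\]
Now write $\Pi_{j-r-1}=1+\sum_{u\ge1}D_{j-r-u}\Pi_{j-r-u-1}$. The $u$-th summand is separated from $D_j\cdots D_{j-r+1}$ by a lag of at least $u\ell-m\ge u\ell/2$. Both variables have $L^q$ norm at most $C\tau$. By \eqref{e:dav}, each covariance above is therefore at most $C\tau^2\sum_u(u\ell)^{-\beta_1}\le C\tau^2\ell^{-\beta_1}$. Since $\tau^2\le C\delta/\mu$, we conclude that
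\[|\zeta_j|\le C\delta\Delta_*.\]

It remains to propagate these errors. Let $u_j=F_j-g_jF_{j-1}$, which is zero for $j\le0$. Subtracting $F_{j-1}$ times \eqref{e:g} from \eqref{e:rec} gives
\[u_j=\zeta_j+\sum_{r=1}^Rc_{j,r}\Big\{F_{j-r-1}-\frac{F_{j-1}}{g_{j-1}\cdots g_{j-r}}\Big\}.\]
The expression in braces is a linear combination of $u_{j-1},\dots,u_{j-r}$ with bounded coefficients. Thus $|u_j|\le|\zeta_j|+Cp\max_{j'<j}|u_{j'}|$, which implies $\max_j|u_j|\le C\delta\Delta_*$. Finally, by \eqref{e:contract},
\[\Big|F_J-\prod_{j=1}^Jg_j\Big|=\Big|\sum_{j=1}^Ju_j\,g_{j+1}\cdots g_J\Big|\le C\delta\Delta_*\sum_{j\ge0}(1-c\delta)^j\le C\Delta_*.\qedhere\]
\end{proof}

Let $\mathcal K(t)=\sum_j\log g_j(t)$ for $|t|\le1$. For a multi-index $v=(v_1,v_2)$, define $\kappa_v=\ii^{-|v|}\partial^v\mathcal K(0)/N$. These numbers are real because $g_j(-t)=\overline{g_j(t)}$. Let $\Sigma$ be the matrix formed by those of order two, and write $\kappa^{(r)}(t)=\sum_{|v|=r}(r!/v!)\kappa_vt^v$. Let $\mathsf e$ be the Edgeworth density with Fourier transform
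\[\hat{\mathsf e}(t)=e^{-t'\Sigma t/2}\Big\{1+\frac{\ii^3\kappa^{(3)}(t)}{6\sqrt N}+\frac{\kappa^{(4)}(t)}{24N}-\frac{\kappa^{(3)}(t)^2}{72N}\Big\}.\]

\begin{lemma}\label{l:edge}
The eigenvalues of $\Sigma$ are bounded away from zero, $\Sigma_{11}=\sigma^2+O(\Delta_*)$, and $\kappa_v=f\vartheta_{v_1+2v_2}+o(1)$ for $2\le|v|\le4$. Moreover,
\[\sup\big\{|\E e^{\ii t'U}-\hat{\mathsf e}(t)|:t_1\in\mathbb R,\ |t_2|\le N^{1/2+\epsilon/4}\big\}\le C\Delta_*.\]
\end{lemma}

\begin{proof}
On $|t|\le1$, Lemma \ref{l:mom}(a) bounds $c_{j,r}$ and its derivatives up to order five by $C\mu^r$. When \eqref{e:g} is differentiated, the highest derivatives of the earlier $g_{j'}$ appear with coefficients $O(\mu)$. Induction on the order of differentiation, and then on $j$, shows that $g_j-1$ and its first five derivatives are $O(\mu)$. By \eqref{e:g} again, $\log g_j-c_{j,1}$ and its first five derivatives are $O(\mu^2)$. In particular, the fifth derivatives of $\mathcal K$ are $O(N)$.

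We have $\partial^vc_{j,1}(0)=\ii^{|v|}\E\xi_j^v$. Also $\E\x_j^v=|\B_j|\E\psi_1^v+O(\mu^2)$, since all other monomials contain at least two distinct indices. Hence
\[\kappa_v=h^{-1}\E\psi_1^v+O(\mu)=f\vartheta_{v_1+2v_2}+o(1).\]
The last step uses $a\to0$, continuity of $f$, and $\int|M-G|\to0$.

The first two orders can be computed exactly. For fixed $n$ and $t\to0$, \eqref{e:g} gives $g_j=1+c_{j,1}-c_{j,1}c_{j-1,1}+c_{j,2}+O(|t|^3)$. With $\xi_0=0$, this means
\[\log g_j=\ii\,\E t'\xi_j-\tfrac12\V[t'\xi_j]-\Cov(t'\xi_j,t'\xi_{j-1})+O(|t|^3).\]
So $\nabla\mathcal K(0)=\ii\,\E\Xi$, and $N\Sigma$ is the variance of $\Xi$ with the covariances between nonadjacent blocks removed. By \eqref{e:dav}, those covariances sum to $O(J\ell^{-\beta_1})=O(N\Delta_*)$. This gives the claim about $\Sigma_{11}$. The lower bound on $\Sigma$ follows from $\mathrm{Re}\,\mathcal K(t)\le-cN|t|^2$, which is part of Lemma \ref{l:fac}.

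For $|t|\le N^{1/10}$, Taylor's theorem now gives
\[\big|\exp\{\mathcal K(t/\sqrt N)-\ii t'\E\Xi/\sqrt N\}-\hat{\mathsf e}(t)\big|\le CN^{-3/2}(1+|t|)^{12}e^{-c|t|^2}\le CN^{-3/2}.\]
For larger $t$ in the stated range, both $\prod_jg_j(t/\sqrt N)$ and $\hat{\mathsf e}(t)$ are $O(e^{-cN^{1/5}})$. The second inequality of Lemma \ref{l:fac} completes the proof.
\end{proof}

\section{Proof of Main Result}

We prove Theorem \ref{t:main}. By \eqref{e:prod}, $\tilde\sigma^2=h^{-1}\V[G_1]+O(mh)=f\vartheta_2+o(1)$. Together with Lemma \ref{l:edge}, this shows that $\lambda\to0$. Put
\[A=\frac{U_1}{\Sigma_{11}^{1/2}},\qquad B=\frac{U_2}{\tilde\sigma^2},\qquad\bar\eta=\frac\eta{\Sigma_{11}^{1/2}},\qquad y=\frac{z\tilde\sigma}{\Sigma_{11}^{1/2}}=z\Big\{1-\frac\lambda2+O(\lambda^2+\Delta_*)\Big\}.\]
Rescale $\mathsf e$ to the coordinates $(A,B)$, keeping the same symbol. Let $\chi$ be a smooth function with $0\le\chi\le1$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$.

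\paragraph{Step 1: localization.} The Fourier transform of $u\mapsto\chi(2u/N^\nu)$ has bounded $L^1$ norm, and has mass $O(N^{-2})$ outside $[-\sqrt N,\sqrt N]$. By Lemma \ref{l:edge} and the Gaussian tails of $\mathsf e$, the events $|A|>N^\nu$ and $|B|>N^\nu$ have probability $O(\Delta_*)$. So does the event $|S-\E S|>N^{1/2+\nu}$, by the same lemma applied to the pair $(G,G)$. Outside these three events, \eqref{e:stat} gives $\hat\sigma^2>0$ and
\[\frac{\hat\sigma}{\tilde\sigma}=1+\frac B{2\sqrt N}-\frac{B^2}{8N}+O\big(N^{3\nu-3/2}+N^{2\nu-1-\epsilon}\big).\]
The remainder is $o(1/N)$. The interval covers $f$ exactly when $|A+\bar\eta|\le y\hat\sigma/\tilde\sigma$. Define
\[Y_y=A-\frac{yB}{2\sqrt N}+\frac{yB^2}{8N}.\]
For some nonrandom $r_n=o(1/N)$, the coverage probability therefore lies, up to $O(\Delta_*)$, between the two numbers
\begin{equation}\label{e:sand}
\P[Y_y\le y-\bar\eta\mp r_n]-\P[Y_{-y}\le-y-\bar\eta\pm r_n].
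\end{equation}

\paragraph{Step 2: smoothing.} Let $\Gamma(\cdot)=\E[\chi(B/N^\nu)1\{Y_y\in\cdot\}]$, and let $\Gamma_0$ be the same expression computed under $\mathsf e$. Since $Y_y$ is $A$ plus a function of $B$, the measure $\Gamma_0$ has a bounded density. We have
\[\hat\Gamma(t)=\E\Big[e^{\ii t\{A-yB/(2\sqrt N)\}}\theta_t(B)\Big],\qquad\theta_t(u)=\chi(u/N^\nu)e^{\ii tyu^2/(8N)}.\]
Take $T=N^{1+\nu}$ and $|t|\le T$. The function $\theta_t$ is supported in $[-2N^\nu,2N^\nu]$, and its $j$-th derivative is $O(N^{2\nu j})$ for each $j$. Hence
\[\|\hat\theta_t\|_1\le C(\|\theta_t\|_2+\|\theta_t'\|_2)\le CN^{3\nu},\]
and $\hat\theta_t$ has mass $O(N^{-2})$ outside $[-\sqrt N,\sqrt N]$.

By Fourier inversion of $\theta_t$, the difference $\hat\Gamma(t)-\hat\Gamma_0(t)$ is an integral against $\hat\theta_t$ of differences of bivariate Fourier transforms. Apart from the negligible mass just mentioned, their second argument is $O(N^{1/2+\nu})$, which is within the range of Lemma \ref{l:edge}. Thus $|\hat\Gamma(t)-\hat\Gamma_0(t)|\le CN^{3\nu}\Delta_*$ for $|t|\le T$.

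Let $H_y(v)$ be the integral of $\mathsf e$ over $\{Y_y\le v\}$. Apply \eqref{e:smooth} to $\mathcal I=[-3N^\nu,v]$, and remove the cutoffs using Step 1. Uniformly for bounded $v$, we obtain
\[\P[Y_y\le v]=H_y(v)+O(N^{4\nu}\Delta_*+N^{-1-\nu}),\]
and likewise for $-y$. The functions $H_{\pm y}$ have bounded derivatives. So \eqref{e:sand} and \eqref{e:Dstar} give
\begin{equation}\label{e:cov}
\P[f\in I]=H_y(y-\bar\eta)-H_{-y}(-y-\bar\eta)+o(1/N)+O(\Delta).
\end{equation}

\subsection{Computing the Terms of the Expansion}\label{s:terms}

Let $\gamma=\vartheta_3/(f^{1/2}\vartheta_2^{3/2})$ and $\kappa=\vartheta_4/(f\vartheta_2^2)$. By Lemma \ref{l:edge}, the following hold under $\mathsf e$. The variance of $A$ is one. The covariance $\gamma_1$ of $A$ and $B$, and $\gamma_2=\sqrt N\,\mathrm{cum}(A,A,A)$, both equal $\gamma+o(1)$. Each of $\V[B]$, $\sqrt N\,\mathrm{cum}(A,A,B)$, and $N\,\mathrm{cum}(A,A,A,A)$ equals $\kappa+o(1)$.

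Up to $o(1/N)$, the linear part $A-yB/(2\sqrt N)$ of $Y_y$ thus has mean zero and second, third, and fourth cumulants
\[1-\frac{y\gamma_1}{\sqrt N}+\frac{y^2\kappa}{4N},\qquad\frac{\gamma_2}{\sqrt N}-\frac{3y\kappa}{2N},\qquad\frac\kappa N.\]
Its law under $\mathsf e$ is the corresponding univariate Edgeworth measure. Up to $o(1/N)$, the quadratic part of $Y_y$ changes the distribution function by $-y\phi(v)/(8N)$ times the Gaussian conditional moment $\E[B^2\mid A=v]=\kappa+\gamma^2(v^2-1)+o(1)$. With $\He_j=\He_j(v)$ the Hermite polynomials, it follows that
\begin{align*}
H_y(v)={}&\Phi(v)+\frac{\phi(v)}{\sqrt N}\Big\{\frac{\gamma_1yv}2-\frac{\gamma_2\He_2}6\Big\}
-\frac{\kappa\phi(v)}N\Big\{\frac y8+\frac{y^2v}8-\frac{y\He_2}4+\frac{\He_3}{24}\Big\}\\
&-\frac{\gamma^2\phi(v)}N\Big\{\frac{y\He_2}8+\frac{y^2\He_3}8-\frac{y\He_4}{12}+\frac{\He_5}{72}\Big\}+o(1/N).
\end{align*}

At $v=y$, the term of order $N^{-1/2}$ is an even function of $y$, so it cancels exactly in \eqref{e:cov} when $\bar\eta=0$. Its derivative in $v$ at that point is $-\{\gamma y^3\phi(y)/3+o(1)\}/\sqrt N$. The last two expressions in braces equal $-(y^3-3y)/12$ and $(y^5+2y^3-3y)/18$. Expanding in $\bar\eta$ gives
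\begin{align*}
H_y(y-\bar\eta)-H_{-y}(-y-\bar\eta)={}&2\Phi(y)-1+\phi(y)\Big\{-y\bar\eta^2+\frac{2\gamma y^3\bar\eta}{3\sqrt N}+\frac{\kappa(y^3-3y)}{6N}\\
&\qquad-\frac{\gamma^2(y^5+2y^3-3y)}{9N}\Big\}+o(N^{-1}+\eta^2).
\end{align*}
Finally, $2\Phi(y)-1=1-\alpha-\lambda z\phi(z)+O(\lambda^2+\Delta_*)$, $y\to z$, and $\bar\eta=\eta(f\vartheta_2)^{-1/2}\{1+o(1)\}$. Substituting into \eqref{e:cov} proves Theorem \ref{t:main}.\qed

\section{Proofs of the Corollaries}

When $G=M$,
\begin{equation}\label{e:lam}
\tilde\sigma^2\lambda=\frac1N\sum_{i,i'}(1-w_{i-i'})\Cov(M_i,M_{i'})=\frac2h\sum_{l=1}^{n-1}\Big(1-\frac ln\Big)(1-w_l)\Cov(M_0,M_l).
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:naive}]
Since $\int M=1$, a change of variables gives $h^{-2}\Cov(M_0,M_l)\to f_l(x,x)-f(x)^2$ for each $l\ge1$. The summability condition justifies dominated convergence in \eqref{e:lam}, so $\lambda=h\Lambda/(f\vartheta_2)+o(h)$. Also $\Delta\asymp h^{\beta'}=o(h)$. This proves the expansion. Condition \eqref{e:def} is equivalent to $q_3^2<4q_1q_2$, and $q_2<0$. Under it, $-\mathcal E\asymp N^{-1}+\eta^2$, which gives the last claim.
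\end{proof}

\begin{proof}[Proof of Corollary \ref{c:flat}]
A Lipschitz function with compact support has an integrable Fourier transform. Hence $1-w(u)=\int e^{\ii\omega u}\varpi(d\omega)$ for a finite complex measure $\varpi$.

Divide $\{1,\dots,n\}$ into consecutive blocks with lengths in $[m/16,m/8]$. Pairs of indices in equal or adjacent blocks have weight zero in \eqref{e:lam}. Two blocks $\B$ and $\B'$ with $u\ge1$ blocks between them contribute
\[\frac1N\int\Cov\Big(\sum_{i\in\B}e^{\ii\omega i/m}M_i,\ \sum_{i'\in\B'}e^{-\ii\omega i'/m}M_{i'}\Big)\varpi(d\omega).\]
Because $mh=O(1)$, \eqref{e:prod} bounds every fixed moment of both sums, uniformly in $\omega$. By \eqref{e:dav}, the contribution is $O(N^{-1}(um)^{-\beta'})$. Summing over $u$ and over the $O(n/m)$ blocks gives $\lambda=O(m^{-\beta'-1}/h)$.

The remainder $\Delta\asymp h^{\beta'}$ obeys the same bound, since $h=O(1/m)$. If $m\ge n^{c+1/(\beta+1)}$ and $\beta'$ is close enough to $\beta$, then $m^{-\beta'-1}=o(1/n)$. Both $\lambda$ and $\Delta$ are then $o(1/N)$.
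\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rate}]
(a) For $h\asymp n^{-1/(s_*+1)}$ we have $\eta^2=O(1/N)$ and $1/N\asymp n^{-s_*/(s_*+1)}$. If $\beta>s$, the stated $m$ is admissible and the second part of Corollary \ref{c:flat} applies. If $\beta\le s$, take $m\asymp n^\theta$ with $\theta<1/(\beta+1)$. The coverage error is then $O(1/N+m^{-\beta'-1}/h)$. This is $O(n^{c-\beta/(\beta+1)})$ when $\theta$ is close to $1/(\beta+1)$ and $\beta'$ is close to $\beta$.

(b) Let $\{T_i\}_{i\in\mathbb Z}$ be independent nonnegative integer variables with $\P[T_i>j]=(j+2)^{-\beta-1}$ for $j\ge0$. Define
\[Z_i=1\{T_{i'}\le i-i'\text{ for all }i'\le i\},\qquad\bar Z=\E Z_0=\prod_{j\ge0}\P[T_0\le j]>0.\]
For $l\ge1$ we have $\E Z_0Z_l=\bar Z\prod_{j<l}\P[T_0\le j]$. Therefore
\[\Cov(Z_0,Z_l)=\bar Z^2\Big\{\prod_{j\ge l}\P[T_0\le j]^{-1}-1\Big\}\asymp l^{-\beta},\]
and this covariance is positive. Choose a function $\varphi$ with $|\varphi|\le1$ and $\int f\varphi=0$ that equals one near $x$. Given the $T_i$, draw the $X_i$ independently with densities $f(u)\{1+(Z_i-\bar Z)\varphi(u)\}$.

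The resulting sequence is stationary with marginal density $f$. Its $r$-dimensional densities are at most $2^r\prod f$, so Assumption \ref{a:dgp}(b) holds after shrinking $\mathcal U$. Consider the event that $T_{i'}>l-i'$ for some $i'\le0$, which has probability $O(l^{-\beta})$. Outside this event, $(Z_i)_{i\ge l}$ coincides with a function of $(T_i)_{i\ge1}$. Hence $(X_i)_{i\ge l}$ coincides there with a sequence independent of $(X_i)_{i\le0}$. This proves $\mathsf a(l)=O(l^{-\beta})$.

For large $n$ and all $l\ge1$, we have $\Cov(M_0,M_l)=\Cov(Z_0,Z_l)(\E M_0)^2$, and $\E M_0\sim hf$. All terms in \eqref{e:lam} are nonnegative. Keeping those with $m<l\le2m+2$ gives
\[\lambda\ge ch(m+1)^{1-\beta}\ge c'h^\beta N^{\epsilon_1},\qquad\epsilon_1=\epsilon(\beta-1)>0,\]
where the second inequality uses \eqref{e:adm}. The weighted arithmetic-geometric mean inequality gives $N^{-1}+h^\beta N^{\epsilon_1}\ge h^{\beta/(1+\epsilon_1)}$. If we take $\beta'>\beta/(1+\epsilon_1)$, it follows that $\Delta=o(N^{-1}+\lambda)$. Under \eqref{e:def}, both $\mathcal E$ and $-\lambda z\phi(z)$ are negative, and Theorem \ref{t:main} yields the stated lower bound.

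Since $N^{-1}+\eta^2\ge ch^s$, that bound is at least of order $N^{-1}+h^{s_*}$, and hence of order $n^{-s_*/(s_*+1)}$. Finally, let $N_0=n^{\beta/(\beta+1)}$. Then
\[N_0\big(N^{-1}+h^\beta N^{\epsilon_1}\big)=N_0/N+(N/N_0)^\beta N^{\epsilon_1}\to\infty,\]
because $N\to\infty$. When $\beta\le s$ we have $1/N_0\ge n^{-s/(s+1)}$, which proves the last claim.
\end{proof}

\end{document}
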